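\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of spectral rigidity]{A short proof of spectral rigidity for manifolds with maximal bottom spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
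Mari, Ranieri, Sampaio and Vit\'orio proved that the essential spectrum of a complete manifold $M^n$ contains $\big[\frac{(n-1)^2}{4},\infty\big)$ if $\Ric \ge -(n-1)\Hc(r)$, with $\Hc$ non-increasing and $\Hc-1$ integrable, and some end of infinite volume has bottom spectrum $\frac{(n-1)^2}{4}$. We give an elementary proof, based on the distance function and the Cauchy--Schwarz inequality. Curvature enters only through the exponential growth rate of the volume, so the assumptions on $\Hc$ can be relaxed to $\limsup_{r\to\infty}\Hc(r)\le 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension $n \ge 2$. We write $r$ for the distance from a point $o \in M$ and set $B_R \doteq \{r<R\}$. The spectrum and the essential spectrum of the non-negative self-adjoint operator $-\Delta$ on $L^2(M)$ are denoted by $\sigma(M)$ and $\sigma_\ess(M)$. To a non-empty open set $E \subset M$ we attach its bottom spectrum and its volume growth rate,
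\[
\lambda(E) \doteq \inf_{0 \not\equiv \phi \in C^\infty_c(E)} \frac{\|\nabla \phi\|_2^2}{\|\phi\|_2^2}, \qquad
\mu(E) \doteq \liminf_{R \to \infty} \frac{\log \vol(E \cap B_R)}{R}.
\]
In particular, $\lambda(M) = \inf\sigma(M)$. By an end we mean an unbounded component of $M \setminus K$, with $K$ compact.

The two quantities are linked by an inequality of Brooks \cite{brooks} (see Higuchi \cite{higuchi} and Kumura \cite{kumura} for the version with a lower limit):
\begin{equation}\label{eq_brooks}
\inf \sigma_\ess(M) \le \frac{\mu(M)^2}{4} \qquad \text{if } \, \vol(M) = \infty.
\end{equation}
Whether the spectrum has gaps above its bottom is a subtler matter. There are none if $\Ric \ge 0$, by a theorem of J. Wang \cite{wang} that was later extended by Lu \& Zhou \cite{lu_zhou} and by Charalambous \& Lu \cite{cl}. A negative lower bound on $\Ric$ does not prevent gaps, as the examples of Lott \cite{lott} and of Schoen \& Tran \cite{schoen_tran} show. Mari, Ranieri, Sampaio \& Vit\'orio discovered that gaps disappear when the bottom spectrum is as large as the curvature allows:

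\begin{theorem}[\cite{mrsv}]\label{teo_mrsv}
Suppose that the complete manifold $M^n$ satisfies $\Ric \ge -(n-1)\Hc(r)$, where $\Hc \in C([0,\infty))$ is non-increasing and $\int^\infty [\Hc(r)-1]\,\di r < \infty$.
\begin{itemize}
\item[$(i)$] If some end $E$ has infinite volume and $\lambda(E) = \frac{(n-1)^2}{4}$, then $\big[\frac{(n-1)^2}{4},\infty\big) \subset \sigma_\ess(M)$.
\item[$(ii)$] If $\lambda(M) = \frac{(n-1)^2}{4}$, then $\sigma(M) = \big[\frac{(n-1)^2}{4},\infty\big)$.
\end{itemize}
\end{theorem}

The proof in \cite{mrsv}, the only one we are aware of, replaces $r$ with a smooth function built from the Green kernel. It relies on Li \& Wang's theory of ends \cite{liwang} for the existence of the kernel, on the sharp gradient estimate of Mari, Rigoli \& Setti \cite{mrs}, and on the Royden compactification to integrate by parts between non-compact level sets. We avoid all of these tools, and deduce Theorem \ref{teo_mrsv} from the following result, in which curvature does not appear.

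\begin{theorem}\label{mainthm}
Let $M$ be a complete manifold, and let $E \subset M$ be an open set with compact, possibly empty, boundary. Assume that, for some $a>0$,
\begin{equation}\label{eq_hyp}
\vol(E) = \infty, \qquad \mu(E) \le 2a, \qquad \lambda(E) \ge a^2.
\end{equation}
Then $[a^2,\infty) \subset \sigma_\ess(M)$.
\end{theorem}

\begin{remark}
As the deduction will show, Theorem \ref{teo_mrsv} holds for every continuous $\Hc$ with $\limsup_{r \to \infty}\Hc(r) \le 1$. Neither monotonicity nor integrability is needed.
\end{remark}

\begin{remark}
Theorem \ref{mainthm} fails for $a=0$. Indeed, Post \cite{post} constructed infinite abelian coverings of compact manifolds with gaps in the essential spectrum, and such coverings have infinite volume and polynomial growth.
\end{remark}

Let us explain the idea of the proof. If $|\nabla \rho| = 1$ and $z = a+i\beta$, then formally
\begin{equation}\label{eq_formal}
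(\Delta + |z|^2)\,e^{z\rho} = z\,e^{z\rho}\,(\Delta \rho + 2a),
\end{equation}
and the last factor is independent of $\beta$. So, if a truncation $u$ of $e^{a\rho}$ is an approximate eigenfunction for $a^2$, one expects $e^{i\beta\rho}u$ to be an approximate eigenfunction for $a^2+\beta^2$. The case $\beta = 0$ comes for free: the volume bound yields a $u$ whose Rayleigh quotient is close to the infimum $a^2$, and by Cauchy--Schwarz an almost minimizer of a quadratic form is almost a weak solution. We shall work with weak formulations throughout, so $\Delta\rho$ never has to be estimated and the cut-locus plays no role.

The ingredients are classical. The functions $u$ are essentially those used by Brooks \cite{brooks} to prove \eqref{eq_brooks}, see also \cite{notarantonio}. Testing the Poincar\'e inequality with exponential weights is central to \cite{liwang,mrsv}, and radial phases are the customary way to move along the spectrum, as in \cite{cl,mrsv}. Our use of the resolvent is the standard proof of Weyl's criterion for quadratic forms, for which see \cite[Proposition 2.1]{bls} and \cite[Theorem 5]{kl}. What we add is the observation that, in weak form, \eqref{eq_formal} carries the information at the bottom of the spectrum to every higher value.

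Section \ref{sec_prelim} collects standard facts on volume comparison and on the Dirichlet integral. Both theorems are proved in Section \ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Volume growth}

The curvature assumption is used only through the following well-known consequence of Bishop's theorem.

\begin{proposition}\label{prop_volume}
If $M^n$ is complete and $\Ric \ge -(n-1)\Hc(r)$, with $\Hc$ continuous and $\limsup_{r\to\infty}\Hc(r) \le 1$, then $\mu(M) \le n-1$.
\end{proposition}

\begin{proof}
Replacing $\Hc$ by $\max\{\Hc,1\}$, we can assume that $\Hc \ge 1$. The solution of $h'' = \Hc h$, $h(0)=0$, $h'(0)=1$ is then increasing, and volume comparison \cite[Chapter 2]{prs} states that
\[
\vol(B_R) \le |\mathbb{S}^{n-1}| \int_0^R h(t)^{n-1}\,\di t.
\]
Let $k>1$. For large $t$ we have $\Hc \le k^2$, hence $(h'+kh)' \le k(h'+kh)$. Therefore $h(t) = O(e^{kt})$ and $\mu(M) \le (n-1)k$. Now let $k \downarrow 1$.
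\end{proof}

\subsection{The Dirichlet integral}

Functions may be complex valued, and the metric $\langle\cdot,\cdot\rangle$ is extended to complex vectors \emph{bilinearly}. Integrals are taken over $M$. Since $M$ is complete, the domain $D(\Delta)$ is contained in $H^1(M)$ and
\begin{equation}\label{eq_green}
-\int f \Delta \varphi = \int \langle \nabla f, \nabla \varphi\rangle \qquad \forall\, f \in H^1(M), \ \varphi \in D(\Delta).
\end{equation}
Given $a>0$, define
\[
Q(f,g) \doteq \int \big( \langle \nabla f,\nabla g\rangle - a^2 fg \big), \qquad f,g \in H^1(M).
\]
If $\lambda(E) \ge a^2$, then by approximation the Hermitian form $Q(f,\bar g)$ is non-negative on the space of $H^1$ functions with compact support in $E$. For $u,f$ in that space, with $u$ real, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_cs}
|Q(u,f)|^2 \le Q(u,u)\,Q(f,\bar f) \le Q(u,u)\,\|\nabla f\|_2^2.
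\end{equation}

\section{Proof of the Main Result}\label{sec_proof}

We first construct the test functions. This step uses only the two volume conditions in \eqref{eq_hyp}.

\begin{lemma}\label{mainlemma}
Let $E$ and $a$ be as in Theorem \ref{mainthm}, and let $\eps>0$. There exist real functions $\rho \in \lip(M)$ and $u \in \lip_c(E)$ such that
\begin{equation}\label{eq_test}
|\nabla\rho| = 1 \ \text{ a.e.}, \qquad \|u\|_2 = 1, \qquad \|\nabla u - a u\nabla\rho\|_2 \le \eps.
\end{equation}
Moreover, there is $\zeta \in \lip_c(E)$ with $0 \le \zeta \le 1$, $|\nabla\zeta| \le 1$ and $\zeta \equiv 1$ near $\supp u$.
\end{lemma}

\begin{proof}
Write $V(R) \doteq \vol(E \cap B_R)$ and $s \doteq a+\eps/2$, and fix $t>2$ with $\partial E \subset B_{t-2}$. For $T>t+1$ and $R>T+1$, to be chosen below, let $\rho \doteq \min\{r,2T-r\}$ and
\[
\chi \doteq \min\{1,\,r-t,\,R-r\}_+ \mathbf{1}_E, \qquad \zeta \doteq \min\{1,\,r-t+2,\,R+2-r\}_+ \mathbf{1}_E.
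\]
As $|\nabla r| = 1$ a.e., the level sets of $r$ have measure zero and $|\nabla\rho| = 1$ a.e. Both cut-offs vanish near $\partial E$, so they lie in $\lip_c(E)$. Their gradients are bounded by $1$, and $\zeta \equiv 1$ near $\supp\chi$. The function $u \doteq \chi e^{s\rho}$ satisfies
\begin{equation}\label{eq_gradu}
\nabla u - au\nabla\rho = \frac{\eps}{2}\,u\nabla\rho + e^{s\rho}\nabla\chi.
\end{equation}
Since $u \ge 1$ on $E \cap (B_T \setminus B_{t+1})$, while $\nabla\chi$ vanishes a.e. outside $E \cap B_{t+1}$ and $E \cap (B_R\setminus B_{R-1})$,
\[
\|u\|_2^2 \ge V(T)-V(t+1), \qquad
\|e^{s\rho}\nabla\chi\|_2^2 \le e^{2s(t+1)}V(t+1) + e^{2s(2T+1-R)}V(R).
\]
Using $\vol(E) = \infty$, choose $T$ so large that
\[
e^{2s(t+1)}V(t+1) + 1 \le \frac{\eps^2}{4}\big[V(T)-V(t+1)\big].
\]
Next, $\mu(E)<2s$ implies $\liminf_{R \to \infty} e^{-2sR}V(R) = 0$, so we can choose $R>T+1$ with $e^{2s(2T+1-R)}V(R) \le 1$. Then $\|e^{s\rho}\nabla\chi\|_2 \le \frac{\eps}{2}\|u\|_2$, and \eqref{eq_test} follows from \eqref{eq_gradu} after normalizing $u$.
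\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
A half-line has no isolated points, so it suffices to show that $[a^2,\infty) \subset \sigma(M)$. Suppose instead that $\lambda = a^2+\beta^2$, with $\beta \ge 0$, satisfies $d \doteq \dist(\lambda,\sigma(M))>0$. Set $z \doteq a+i\beta$, so that $\lambda = z\bar z$. Given $\eps \in (0,1)$, take $\rho,u,\zeta$ from Lemma \ref{mainlemma} and define
\[
w \doteq e^{i\beta\rho}u, \qquad \varphi \doteq (-\Delta-\lambda)^{-1}\bar w, \qquad \psi \doteq e^{i\beta\rho}\varphi.
\]
The constants implicit in $O(\cdot)$ below depend only on $a$, $\beta$ and $d$. We have $\|\varphi\|_2 \le d^{-1}$, and \eqref{eq_green} with $f = \bar\varphi$ gives $\|\nabla\varphi\|_2^2 \le \lambda d^{-2}+d^{-1}$. By the product rule, $\varphi$, $\psi$ and $\zeta\psi$ are therefore all $O(1)$ in $H^1(M)$.

The vector field $X \doteq \nabla u - au\nabla\rho$ satisfies $\|X\|_2 \le \eps$, and
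\begin{equation}\label{eq_grads}
\nabla u = au\nabla\rho + X, \qquad \nabla w = zw\nabla\rho + e^{i\beta\rho}X.
\end{equation}
From $\nabla\psi = e^{i\beta\rho}(\nabla\varphi + i\beta\varphi\nabla\rho)$ and $|\nabla\rho|=1$ we obtain the key identity
\begin{equation}\label{eq_key}
I \doteq \int u\big(\langle\nabla\rho,\nabla\psi\rangle - a\psi\big) = \int w\big(\langle\nabla\rho,\nabla\varphi\rangle - \bar z\varphi\big).
\end{equation}
By \eqref{eq_grads}, the first expression for $I$ gives
\begin{equation}\label{eq_one}
Q(u,\psi) = aI + \int\langle X,\nabla\psi\rangle = aI + O(\eps).
\end{equation}
The second one, together with \eqref{eq_green} and $\bar w = -\Delta\varphi - \lambda\varphi$, gives
\begin{equation}\label{eq_two}
1 = \int w\bar w = \int\big(\langle\nabla w,\nabla\varphi\rangle - z\bar z\,w\varphi\big) = zI + \int e^{i\beta\rho}\langle X,\nabla\varphi\rangle = zI + O(\eps).
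\end{equation}
On the other hand, $\|\nabla u\|_2 \le a+\eps$ by \eqref{eq_grads}, so $Q(u,u) \le 2a\eps+\eps^2$. As $\zeta \equiv 1$ near $\supp u$, inequality \eqref{eq_cs} yields
\[
|Q(u,\psi)| = |Q(u,\zeta\psi)| \le \sqrt{2a\eps+\eps^2}\;\|\nabla(\zeta\psi)\|_2 = O(\sqrt\eps).
\]
Since $a>0$, \eqref{eq_one} forces $I = O(\sqrt\eps)$. Then \eqref{eq_two} reads $1 = O(\sqrt\eps)$, which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_mrsv}]
Let $a = \frac{n-1}{2}$. The assumptions on $\Hc$ imply $\lim_{r\to\infty}\Hc(r) \le 1$, so $\mu(M) \le 2a$ by Proposition \ref{prop_volume}. An end $E$ is open, has compact boundary and satisfies $\mu(E) \le \mu(M)$. Hence $(i)$ follows from Theorem \ref{mainthm}.

In case $(ii)$ the volume of $M$ is infinite, for otherwise the Rayleigh quotients of $\min\{1,R-r\}_+$ would tend to zero as $R \to \infty$. Theorem \ref{mainthm} with $E = M$ gives $[a^2,\infty) \subset \sigma(M)$, and the opposite inclusion holds because $\inf\sigma(M) = a^2$.
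\end{proof}

\begin{remark}
The same argument describes the equality case in \eqref{eq_brooks}: if $\vol(M) = \infty$, $\mu(M) = 2a \in (0,\infty)$ and $\inf\sigma_\ess(M) = a^2$, then $\sigma_\ess(M) = [a^2,\infty)$. Indeed, by the decomposition principle \cite{donnelly_li}, $\inf\sigma_\ess(M)$ is the supremum of $\lambda(M\setminus K)$ over compact sets $K$. For each $\eps$ we can thus take $E = M\setminus K$ with $\lambda(E) \ge a^2-\eps$. Lemma \ref{mainlemma} still applies to $E$, and \eqref{eq_cs} holds for the form $Q(f,g)+\eps\int fg$ when $\eps<a^2$. This modification changes $Q(u,u)$ and $Q(u,\psi)$ by $O(\eps)$. As no constant depends on $E$, we reach the same contradiction.
\end{remark}

\end{document}
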